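\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cx{{\mathbb C}}
\def\ff{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cZ{{\mathcal Z}}
\def\nom#1{{\mathcal N}_{#1}}
\def\nomw{\nom{W}}
\def\one{{\bf 1}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}

\title{Primitive Nomura Algebras and\\ Type II Matrices of Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A type~II matrix $W$ determines a Hopf algebra $H_W$. For a complex Hadamard
matrix, $H_W$ is finite-dimensional exactly when the spin model subfactor has
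finite depth. Suppose $H_W$ is finite-dimensional and weakly
group-theoretical, as every known semisimple Hopf algebra is. We prove that the
Nomura algebra of $W$ is primitive only if $W$ is equivalent to a Fourier
matrix of prime order.

It follows that every such $W$ is built from Fourier matrices of prime order by
generalized tensor products.
\end{abstract}

\section{Introduction}

An $n\times n$ complex matrix $W$ without zero entries is a {\em type~II
matrix} when
\begin{equation*}
\sum_{x}\frac{W(x,a)}{W(x,b)}=n\,\delta_{a,b}
\quad\text{for all columns $a,b$.}
\end{equation*}
Those with entries of modulus one are the complex Hadamard matrices. The basic
example is the {\em Fourier matrix} $F_n$, the character table of the cyclic
group of order $n$. Two type~II matrices are {\em equivalent} if one is obtained
from the other by permuting and rescaling rows and columns.

Each type~II matrix has a Bose-Mesner algebra $\nomw$, its {\em Nomura algebra},
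and a spin model lies in its own Nomura algebra \cite{JMN}. One would therefore
like to know which Bose-Mesner algebras arise. Chan and Munemasa \cite{CM}
excluded the generalized Hamming schemes, by proving that $W$ is equivalent to a
Kronecker product whenever $\nomw$ contains a Hamming graph $H(m,q)$ with
$m\geq2$ and $q\geq3$. Hosoya and Suzuki \cite{HS} proved that if $\nomw$ is
imprimitive, then $W$ is equivalent to a {\em generalized tensor product}
\begin{equation}\label{EqnProduct}
W\big((e,s),(a,f)\big)=S_e(s,a)\,T_a(e,f)
\end{equation}
of smaller type~II matrices $S_e$ and $T_a$. What remains is the primitive case.
The only primitive examples we know are the trivial algebra, the group algebras
of prime order, and the one coming from Jaeger's Higman-Sims model
\cite{Jaeger}.

The same problem appears in the theory of subfactors. To $W$ one attaches a Hopf
algebra $H_W$, a quantum permutation group whose orbitals span $\nomw$
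\cite{BaN,BB}. We say $W$ has {\em finite depth} if $\dim H_W<\infty$. For a
complex Hadamard matrix this means that its spin model subfactor has finite
depth, and $\dim H_W$ is then the global index \cite{BaN,BN1}. Burstein
\cite{Burstein} studied twisted tensor products of Fourier matrices, some of which
have finite depth. Depth two characterizes the character tables of abelian
groups \cite{HN}. Montgomery \cite{Mont} and Bisch and Nicoar\u{a} \cite{BN2}
proved that several families have infinite depth, and finite depth forces the
entries of a normalized complex Hadamard matrix to be algebraic \cite{BN1}. We
know of no earlier structure theorem for arbitrary finite depth.

Suppose $W$ has finite depth and $H_W$ is weakly group-theoretical in the sense
of Etingof, Nikshych and Ostrik \cite{ENO2}. We show that
\begin{equation*}
\nomw\ \text{is primitive}
\quad\Longleftrightarrow\quad
n\ \text{is prime and $W$ is equivalent to $F_n$}
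\end{equation*}
(Theorem~\ref{ThmPrimitive}). We deduce that $W$ is obtained from Fourier
matrices of prime order by repeated use of (\ref{EqnProduct}) and equivalence
(Theorem~\ref{ThmStructure}). In particular $F_p$ is the only such matrix of
prime order $p$, and a real Hadamard matrix of this kind has order a power of $2$.

Whether every semisimple Hopf algebra is weakly group-theoretical is an open
question from \cite{ENO2}. No exception is known, and there is none whose
dimension has at most two prime divisors. We have not been able to remove this
hypothesis. A positive answer to the question would extend our theorems to all
type~II matrices of finite depth.

The proof attaches four module categories to $W$. Viewing a commuting square in
this way is familiar in subfactor theory, see \cite{Kawa}. Primitivity turns the
four categories into four subgroups of a finite group, subject to strong
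divisibility conditions. Results on permutation groups, some of which rest on
the classification of finite simple groups, then produce a Hamming graph in
$\nomw$ unless $W$ is a Fourier matrix. The theorem of Chan and Munemasa
finishes the argument.

Throughout, $n\geq2$, the rows of $W$ are indexed by $X$ and the columns by
$\hat X$. We regard $\cx^X$ as an algebra under the entrywise product, with
standard basis $\{e_x\}$ and identity $\one$. The all-ones matrix is $J$, the
Schur product is $\circ$, and $k(G)$ is the number of conjugacy classes of a
finite group $G$.

\section{Nomura Algebras}

For columns $a,b$ and rows $x,y$, define $Y_{ab}\in\cx^X$ and
$r_{xy}\in\cx^{\hat X}$ by
\begin{equation*}
Y_{ab}(x)=\frac{W(x,a)}{W(x,b)},\qquad r_{xy}(a)=\frac{W(x,a)}{W(y,a)}.
\end{equation*}
Then $\nomw$ consists of the matrices $M$ for which every $Y_{ab}$ is an
eigenvector. We write $\Theta(M)(a,b)$ for the eigenvalue. The transpose $W^T$
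is also type~II, and $\nom{W^T}$ is defined in the same way by the $r_{xy}$.

\begin{theorem}[\cite{JMN}]\label{ThmJMN}
The algebra $\nomw$ is the Bose-Mesner algebra of a commutative association
scheme. The map $\Theta$ is a linear bijection onto $\nom{W^T}$ which commutes
with transposition, and
\begin{equation*}
\Theta(MN)=\Theta(M)\circ\Theta(N),\qquad
\Theta(M\circ N)=\tfrac1n\Theta(M)\Theta(N).\tag*{\qed}
\end{equation*}
\end{theorem}

We call $\nomw$ {\em imprimitive} if it contains the $01$-matrix $E$ of an
equivalence relation with classes of size $m$, where $1<m<n$, and
{\em primitive} otherwise. So the trivial algebra, spanned by $I$ and $J$, is
primitive. By Theorem~\ref{ThmJMN}, $\frac1m\Theta(E)$ is the matrix of an
equivalence relation with classes of size $n/m$. Hence $\nomw$ is primitive if
and only if $\nom{W^T}$ is.

A square matrix over an algebra is {\em magic} if each row and each column
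consists of orthogonal idempotents with sum $1$. The algebra $A_n$ generated by
the entries of a universal $n\times n$ magic matrix $(u_{xy})$ is a Hopf algebra,
with
\begin{equation*}
\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy},\qquad
\varepsilon(u_{xy})=\delta_{x,y},\qquad S(u_{xy})=u_{yx}.
\end{equation*}
Put $U=\cx^{\hat X}$. The vectors $r_{xy}$ form a basis of $U$ when either index
is fixed, and $r_{xy}r_{yz}=r_{xz}$. Define $P_{xy}\in\End(U)$ by
\begin{equation}\label{EqnP}
P_{xy}(a,b)=\tfrac1n\,r_{xy}(a)\,r_{yx}(b)=\tfrac1n\,Y_{ab}(x)\,Y_{ba}(y).
\end{equation}
Since $W^T$ is type~II,
\begin{equation}\label{EqnAction}
P_{xy}\,r_{xt}=\delta_{y,t}\,r_{xy},\qquad
P_{xy}\,r_{ty}=\delta_{x,t}\,r_{xy}.
\end{equation}
So $(P_{xy})$ is magic, and $u_{xy}\mapsto P_{xy}$ defines a representation
$\pi_W$ of $A_n$ on $U$. Let $H=H_W$ be the quotient of $A_n$ by the largest Hopf
ideal contained in $\ker\pi_W$ \cite{BaN,BB}. Equivalent matrices give isomorphic
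Hopf algebras.

Let $\cC$ be the category of finite-dimensional right $H$-comodules. The
coaction $e_y\mapsto\sum_x e_x\otimes u_{xy}$ makes $B=\cx^X$ an algebra in
$\cC$. An object {\em generates} a category if every simple object is a summand
of one of its tensor powers. The next lemma collects facts that are essentially
known; see \cite{BaN}, and \cite{Banica} for the duality between $W$ and $W^T$.

\begin{lemma}\label{LemHopf}
Suppose $W$ has finite depth.
\begin{enumerate}
\item
$\cC$ and $\Rep H$ are fusion categories, generated by $B$ and $U$ respectively.
\item
$U$ is an algebra in $\Rep H$.
\item
$H_{W^T}\cong H^*$, and passing from $W$ to $W^T$ interchanges the pairs
$(\cC,B)$ and $(\Rep H,U)$.
\item
$\End_{\cC}(B)=\nomw$ and $\End_H(U)=\nom{W^T}$. The invariant vectors of $B$ and
of $U$ are the multiples of $\one$.
\item
If $\nomw$ is primitive, then $B$ has no subalgebras in $\cC$ except $\cx\one$ and
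$B$, and likewise for $U$ in $\Rep H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $S^2=\id$, the Larson-Radford theorem shows that $H$ is semisimple and
cosemisimple. The $u_{xy}$ generate $H$, so $B$ generates $\cC$. The annihilator
of all tensor powers of $U$ is a Hopf ideal of $H$ killed by $\pi_W$, hence zero.

(2) We have $P_{xy}\one=\delta_{x,y}\one$. We also need
$P_{xy}(fg)=\sum_z(P_{xz}f)(P_{zy}g)$. It is enough to take $f=r_{xs}$ and
$g=r_{st}$, and then both sides equal $\delta_{y,t}r_{xy}$ by (\ref{EqnAction}).

(3) Define $u'_{ab}\in H^*$ by $u'_{ab}(h)=\pi_W(h)(a,b)$. By (2), each row of
$(u'_{ab})$ consists of orthogonal idempotents with sum $1$. The columns have sum
$1$ because $\sum_a(P_{xy}f)(a)=\delta_{x,y}\sum_af(a)$. Idempotents with sum $1$
in a finite-dimensional complex algebra are orthogonal, so $(u'_{ab})$ is magic.
Its entries generate $H^*$ by (1). By (\ref{EqnP}), the action of $u'_{ab}$ on $B$
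is the one given by $\pi_{W^T}$. No non-zero Hopf ideal of $H^*$ annihilates $B$,
again by (1). Thus $H^*=H_{W^T}$.

(4) By (\ref{EqnAction}), a matrix commutes with every $P_{xy}$ exactly when
every $r_{xy}$ is an eigenvector of it. An invariant vector of $U$ lies in the
image $\cx\one$ of $P_{xx}$. The statements about $B$ follow from (3).

(5) A subalgebra of $B$ consists of the functions constant on the parts of a
partition of $X$. If it is a subcomodule, it is the image of an idempotent of
$\nomw$. The elements of $\nomw$ are normal, so this idempotent is the
orthogonal projection. Its support is the equivalence relation of the partition,
whose $01$-matrix therefore lies in $\nomw$. For $U$ we use (3).
\end{proof}

We will use the result of Chan and Munemasa in the following form. A
{\em fibre functor} is an exact faithful tensor functor to the category $\Vect$ of
vector spaces.

\begin{lemma}\label{LemHamming}
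Suppose $W$ has finite depth, and let $m\geq2$ and $q\geq3$. Let $\Phi$ be a fibre
functor on $\cC$ such that $\Phi(B)$ is the algebra of functions on the vertices
of $H(m,q)$. If the adjacency matrix of $H(m,q)$ equals $\Phi(A)$ for some
$A\in\End_\cC(B)$, then $\nomw$ is imprimitive.
\end{lemma}
\begin{proof}
Let $\mu$ be the multiplication of $B$. The map
$\mu^*:e_x\mapsto e_x\otimes e_x$ is a morphism of $\cC$. For an algebra of
functions on a finite set this is the only bimodule section of the
multiplication, so $\Phi(\mu^*)$ is given by the same formula. Since
$M\circ N=\mu(M\otimes N)\mu^*$, the injective map $\Phi$ preserves both products
on $\nomw$.

The distance matrices of $H(m,q)$ are polynomials in $\Phi(A)$. They are
therefore the images of $01$-matrices $A_0=I,\ A_1=A,\ldots,A_m$ in $\nomw$ with
the same intersection numbers. The sum of the $A_i$ is an identity for the Schur
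product on $\nomw$, so it is $J$. The row sums of $A$ equal the diagonal entries
of $A^2$, so $A$ is symmetric. Thus $A$ is the adjacency matrix of a
distance-regular graph with the parameters of $H(m,q)$. By Egawa's theorem
\cite{Egawa}, this graph is $H(m,q)$, or else $q=4$ and it is a Cartesian product
with a Shrikhande factor.

The morphism $\tau=(\mu\otimes1)(1\otimes A\otimes1)(1\otimes\mu^*)$ multiplies
$e_z\otimes e_{z'}$ by $A(z,z')$. Hence the $(x,y)$-entry of
\begin{equation*}
N=\mu(A\otimes A)\,\tau\,(A\otimes A)\mu^*
\end{equation*}
counts the ordered pairs of adjacent common neighbours of $x$ and $y$. The same
holds for $\Phi(N)$ in $H(m,q)$, so $N\circ A=(q-2)(q-3)A$. When $q=4$, every
edge therefore lies in a $4$-clique, which excludes a Shrikhande factor.

So $\nomw$ contains the adjacency matrix of $H(m,q)$. By \cite[Lemma~5.2]{CM},
after a permutation of the rows it contains $I_q\otimes J_{q^{m-1}}$.
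\end{proof}

\section{Products}

A fusion category is {\em pointed} if its simple objects are invertible, and
{\em group-theoretical} if it is Morita equivalent to a pointed one. It is
{\em weakly group-theoretical} if it is Morita equivalent to a category obtained
from $\Vect$ by a finite sequence of extensions by finite groups. This last
property passes to Morita equivalent categories, fusion subcategories and
Drinfeld centres \cite[Proposition~4.1]{ENO2}.

A semisimple Hopf algebra $H$ is called weakly group-theoretical when $\Rep H$
is. Its module and comodule categories are Morita equivalent. So the property
passes to $H^*$, to Hopf subalgebras and to Hopf quotients.

The first statement below is due to Hosoya and Suzuki \cite{HS}. We include the
argument because we need the factors explicitly.

\begin{theorem}\label{ThmProduct}
Suppose $\nomw$ is imprimitive. After permuting rows and columns, $W$ has the
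form (\ref{EqnProduct}), where $S_1,\ldots,S_l$ are $m\times m$ type~II matrices,
$T_1,\ldots,T_m$ are $l\times l$ type~II matrices, and $l,m>1$.

If $W$ has finite depth and $H_W$ is weakly group-theoretical, then the same is
true of every $S_e$ and every $T_a$.
\end{theorem}
\begin{proof}
Let $E\in\nomw$ be an equivalence relation with $l$ classes of size $m$. Label the
rows $(e,s)$, where $e$ is the class. Label the columns $(a,f)$, where $a$ is the
class under $\frac1m\Theta(E)$. Put $Y=Y_{(a,f)(a',f')}$. If $a=a'$, then $EY=mY$,
so $Y$ is constant on each class of rows. We may therefore set
\begin{equation*}
S_e(s,a)=W\big((e,s),(a,1)\big),\qquad
T_a(e,f)=\frac{W\big((e,s),(a,f)\big)}{W\big((e,s),(a,1)\big)},
\end{equation*}
and $T_a$ is type~II. If $a\neq a'$, then $EY=0$, so $S_e$ is type~II.

Now assume the hypotheses on $H=H_W$. By Lemma~\ref{LemHopf}, $E$ commutes with
the magic matrix $u$. Hence
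\begin{equation*}
v_{ee'}=\sum_{s'}u_{(e,s)(e',s')}=\sum_{s}u_{(e,s)(e',s')}
\end{equation*}
depends only on $e$ and $e'$. The matrix $(v_{ee'})$ is magic and defines a Hopf
algebra map $A_l\to H$. By (\ref{EqnP}), the entry of $\pi_W(v_{ee'})$ at
$\big((a,f),(a',f')\big)$ is zero for $a\neq a'$, while for $a=a'$ it is
\begin{equation*}
\frac1l\cdot\frac{T_a(e,f)\,T_a(e',f')}{T_a(e',f)\,T_a(e,f')}.
\end{equation*}
So $A_l$ acts on $U$ by $\bigoplus_a\pi_{T_a}$, and $H_{T_a}$ is a quotient of the
image of $A_l$ in $H$. This proves the claim for $T_a$. Transposition interchanges
the two families of factors, so Lemma~\ref{LemHopf}(3) gives the claim for $S_e$.
\end{proof}

\section{Solvable Stabilizers}

A finite group is of {\em central type} if it has a $2$-cocycle with only one
irreducible projective representation. Its order is then the square of the
degree of that representation. A linear group on $V$ is {\em imprimitive} if it
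permutes the summands of a decomposition $V=V_1\oplus\cdots\oplus V_m$ with
$m\geq2$. We quote the following results.

\begin{theorem}\label{ThmGroups}
\begin{enumerate}
\item
{\em (Howlett and Isaacs \cite{HI})} A group of central type is solvable.
\item
{\em (\cite{GGLV})} An irreducible subgroup $K$ of $GL_d(p)$, with $p$ prime, has
fewer than $d$ composition factors of order $p$. In particular, if $K$ is
solvable, then $p^d$ does not divide $|K|$.
\item
{\em (Dolfi \cite[Theorem~3.4]{Dolfi})} A solvable primitive subgroup of
$GL_d(p)=GL(V)$ has a regular orbit on $V\oplus V$, unless it is $GL_2(2)$,
$SL_2(3)$, $GL_2(3)$, one of the subgroups $3^{1+2}.SL_2(3)$ and
$3^{1+2}.GL_2(3)$ of $GL_6(2)$, or a subgroup $(Q_8\circ Q_8).R$ of $GL_4(3)$
with $R$ of index $1$, $2$ or $4$ in $O_4^+(2)$.
\item
{\em (O'Nan-Scott; see \cite[Theorem~1.1]{LZ})} A primitive permutation group
with solvable point stabilizers is affine, or is almost simple, or preserves a
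Hamming graph $H(m,q)$ with $m\geq2$ and $q\geq5$.
\item
{\em (Garzoni and Gill \cite[Theorem~1.2 and Table~1]{GG})} Let $G$ be an almost
simple primitive group of degree $n$ with $k(G)\geq n$. Up to permutation
isomorphism, $G$ is $M_{12}$, $M_{24}$ or $Sp_6(2)$ of degree $12$, $24$ or $28$;
or $G$ is an alternating or symmetric group of degree $d\geq5$ acting on
$t$-subsets with $t<d/2$; or $PSL_d(q)\leq G\leq P\Gamma L_d(q)$, acting on the
points of projective space.\qed
\end{enumerate}
\end{theorem}

\begin{lemma}\label{LemAffine}
Let $K$ be a solvable irreducible subgroup of $GL_d(p)=GL(V)$ of order $c^2>1$.
Suppose the length of every $K$-orbit on $V$ divides $c$. Then $K$ permutes the
summands of a decomposition $V=V_1\oplus\cdots\oplus V_m$ with $m\geq2$ and
$|V_1|=\cdots=|V_m|\geq3$.
\end{lemma}
\begin{proof}
It is enough to show that $K$ is imprimitive. Indeed, the summands are then
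permuted transitively. If they had order $2$, then $K$ would permute a basis and
fix its sum, contrary to irreducibility.

Suppose $K$ has a regular orbit on $V\oplus V$, containing $(x,y)$. Let $O$ and
$O'$ be the orbits of $x$ and $y$. As $c^2\leq|O||O'|\leq c^2$, both have length
$c$ and $O\times O'$ is a single orbit. So $O+O'$ is a single orbit, and has at
most $c$ elements. Hence $x'+O'=O+O'$ for every $x'\in O$. It follows that $O'$ is
invariant under translation by the differences of elements of $O$. These
differences span a non-zero submodule, which must be $V$. Then $O'=V$, which is
impossible because $0$ is fixed.

So if $K$ is primitive, it is one of the exceptions in
Theorem~\ref{ThmGroups}(3). Since $|K|$ is a square, either $K=3^{1+2}.GL_2(3)$
and $c=36$, or $K=(Q_8\circ Q_8).R$ and $c\in\{24,48\}$. The orbit lengths of a
normal subgroup of $K$ also divide $c$. In the first case, the centre of
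$3^{1+2}$ fixes no non-zero vector, and each of the at most $12$ other subgroups
of order $3$ fixes three. As $36<63$, the group $3^{1+2}$ has an orbit of length
$27$. In the second case, $Q_8\circ Q_8$ is transitive on the $32$ non-zero pure
tensors of $V=\ff_3^2\otimes\ff_3^2$. Neither length divides $c$.
\end{proof}

\begin{lemma}\label{LemPrimitive}
Let $K$ and $L$ be solvable core-free maximal subgroups of a finite group $G$,
both of order $c^2>1$ and index $n$. Suppose $k(G)\geq n$, and the length of every
$K$-orbit on $G/L$ divides $c$. Then $G$, acting on $G/K$, preserves a Hamming
graph $H(m,q)$ with $m\geq2$ and $q\geq3$.
\end{lemma}
\begin{proof}
By Theorem~\ref{ThmGroups}(4), we may assume that the action on $G/K$ is affine
or almost simple.

In the affine case, $G=V\rtimes K$ is solvable. Core-free maximal subgroups of a
solvable group are conjugate, so $G/L$ is isomorphic to $V$ as a $K$-set. Take the
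decomposition of $V$ given by Lemma~\ref{LemAffine}. Joining two vectors when
they differ in exactly one component gives the required graph.

We show that the almost simple case does not occur, by going through
Theorem~\ref{ThmGroups}(5). The first three groups have stabilizers $M_{11}$,
$M_{23}$ and $S_8$, which are not solvable. For the action on $t$-subsets,
solvability leaves $(d,t)=(5,1),(5,2),(6,2),(7,3)$. The stabilizers in $S_d$ have
orders $24$, $12$, $48$, $144$, and those in the alternating group have half these
orders. The only square is $144$, and $k(S_7)=15<35$. For projective space with
$d\geq3$, solvability leaves $PSL_3(2)$ and $PSL_3(3)$, where $|K|$ is $24$ or
$432$. Neither is a square.

Finally let $G$ have socle $G_0=PSL_2(q)$, with $q=p^f$ and $n=q+1$. The subgroup
$L\cap G_0$ has index $q+1$ in $G_0$, so it contains a Sylow $p$-subgroup of $G_0$.
This Sylow subgroup fixes one point of the projective line and is transitive on
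the others. If $L\cap G_0$ were transitive, it would contain every Sylow
$p$-subgroup and equal $G_0$. So it fixes exactly one point, and $L$ is conjugate
to $K$. Hence $K$ has an orbit of length $q$ on $G/L$, and $q^2$ divides $|K|$. But
$|K|$ divides $q(q-1)f$, and $f<q$.
\end{proof}

\begin{lemma}\label{LemCocycle}
Let $V$ be a minimal normal subgroup of a solvable group $G$, with
$C_G(V)=V\neq G$. Suppose that, for some $2$-cocycle $\psi$, every irreducible
$\psi$-representation of $G$ has degree $c$, where $c^2=|G/V|$. Then $G$ permutes
the summands of a decomposition $V=V_1\oplus\cdots\oplus V_m$ with $m\geq2$ and
$|V_1|=\cdots=|V_m|\geq3$.
\end{lemma}
\begin{proof}
The group $V$ is an elementary abelian $p$-group. The quotient $K=G/V$ acts
faithfully and irreducibly on $V$ and on its character group $\hat V$. The
alternating form $\psi(x,y)/\psi(y,x)$ on $V$ is $G$-invariant, so it is trivial or
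non-degenerate. In the latter case the only irreducible $\psi$-representation of
$V$ has degree $\sqrt{|V|}$, which must divide $c$. This contradicts
Theorem~\ref{ThmGroups}(2).

So the irreducible $\psi$-representations of $V$ have degree one. They form an
affine space $\Omega$ over $\hat V$, on which $K$ acts. A minimal normal subgroup
of $K$ has prime power order coprime to $p$, and fixes no non-zero element of
$\hat V$. It therefore has exactly one fixed point in $\Omega$, and this point is
fixed by $K$. Thus $\Omega\cong\hat V$ as $K$-sets. By Clifford's theorem, the
length of each orbit on $\Omega$ divides $c$. Apply Lemma~\ref{LemAffine} to
$\hat V$ and take the dual decomposition.
\end{proof}

\section{Module Categories}

In this section $W$ has finite depth. All module categories are indecomposable
semisimple right $\cC$-module categories; see \cite[Chapter~7]{EGNO}. We write
$\Fun(\cM,\cM')$ for the category of module functors, and $\varphi^*$ for the
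adjoint of $\varphi$. Module functors have a Frobenius-Perron dimension $d$. It is
additive and multiplicative, and $d(\varphi^*)=d(\varphi)$. The sum of
$d(\varphi)^2$ over the simple objects of $\Fun(\cM,\cM')$ is $\dim H$.

We use four module categories. Let $\cM_1=\cC$, and let $\cM_2$ be the category of
left $B$-modules in $\cC$. Here $B$ is separable, because of the section $\mu^*$.
Let $\cM_3=\Vect$, with the action given by the forgetful functor. Let $\cM_4$ be
the category of finite-dimensional modules over the algebra $U$. For such a module
$Z$ and a comodule $V$, with coaction $v\mapsto v_{(0)}\otimes v_{(1)}$, the algebra
$U$ acts on $Z\otimes V$ by
\begin{equation}\label{EqnModule}
f\,(z\otimes v)=(v_{(1)}\cdot f)\,z\otimes v_{(0)}.
\end{equation}
By Lemma~\ref{LemHopf}(2), this defines an action of $\cC$ on $\cM_4$.

Put $\cC_i=\Fun(\cM_i,\cM_i)$. Then $\cC_1=\cC$, and $\cC_3=\Rep H$ up to reversal
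of the tensor product. The free module functors
\begin{equation*}
\rho:\cM_1\to\cM_2,\qquad\sigma:\cM_3\to\cM_4
\end{equation*}
satisfy $\rho^*\rho=B$ and $\sigma^*\sigma=U$ as algebras. By
Lemma~\ref{LemHopf}(4) both functors are simple, so $\cM_2$ and $\cM_4$ are indeed
indecomposable. Also $d(\rho)=d(\sigma)=\sqrt n$.

\begin{lemma}\label{LemSquare}
\begin{enumerate}
\item
The objects $\rho^*\rho$, $\rho\rho^*$, $\sigma^*\sigma$, $\sigma\sigma^*$ generate
$\cC_1$, $\cC_2$, $\cC_3$, $\cC_4$, respectively.
\item
$\Fun(\cM_1,\cM_3)$ and $\Fun(\cM_2,\cM_4)$ each have one simple object.
\item
$\Fun(\cM_1,\cM_4)$ and $\Fun(\cM_2,\cM_3)$ each have $n$ simple objects, all of
dimension $\sqrt{\dim H/n}$.
\item
Suppose $\nomw$ is primitive. If $\rho$, $\sigma$ or one of their adjoints is a
composite of two module functors, then one of the two has dimension $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
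(1) For $\cC_1$ and $\cC_3$ this is Lemma~\ref{LemHopf}(1). Each $\varphi\in\cC_2$
is a summand of $\rho(\rho^*\varphi\rho)\rho^*$, which gives the claim for $\cC_2$.
The same argument applies to $\cC_4$.

(2) We have $\Fun(\cM_1,\cM)=\cM$, and $\Fun(\cM_2,\cM)$ is the category of right
$B$-modules in $\cM$. So $\Fun(\cM_1,\cM_3)$ has one simple object $\alpha$, and
$d(\alpha)^2=\dim H$.

By (\ref{EqnModule}), a right $B$-module in $\cM_4$ is a $U$-module $Z$ with a
decomposition into subspaces $Z_x=Ze_x$ such that
\begin{equation*}
f\,(z\,e_y)=\sum_x\big((P_{xy}f)\,z\big)\,e_x.
\end{equation*}
Taking $f=r_{ty}$ and using (\ref{EqnAction}) gives $r_{ty}Z_y\subseteq Z_t$. As
$r_{ty}r_{yt}=\one$, this is a bijection from $Z_y$ to $Z_t$. For fixed $y$ the
$r_{ty}$ form a basis of $U$, so $Z\cong U\otimes Z_y$. Thus $Z$ is a direct sum of
copies of a single object.

(3) The simple objects $\xi$ of $\Fun(\cM_2,\cM_3)$ are the $n$ one-dimensional
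$B$-modules, and $\xi\rho\cong\alpha$. The simple objects $\eta$ of
$\Fun(\cM_1,\cM_4)$ are the $n$ one-dimensional $U$-modules, and
$\sigma^*\eta\cong\alpha$. Now take dimensions.

(4) If $\rho\cong\varphi_2\varphi_1$, then $\varphi_1^*\varphi_1$ is a subalgebra
of $B$ of dimension $d(\varphi_1)^2$. This is $1$ or $n$ by
Lemma~\ref{LemHopf}(5). The argument for $\sigma$ is the same, and taking adjoints
gives the rest.
\end{proof}

\begin{theorem}\label{ThmGT}
If $\nomw$ is primitive and $H$ is weakly group-theoretical, then $\cC$ is
group-theoretical.
\end{theorem}
\begin{proof}
The centre $\cZ(\cC)$ is integral and weakly group-theoretical. Natale
\cite{Natale} proved that the core of such a braided category is pointed. This
means that there is a Tannakian subcategory $\cE=\Rep\Gamma$ of $\cZ(\cC)$ such
that the de-equivariantization of its centralizer $\cE'$ by $\cE$ is pointed.

An object $E$ of $\cE$ acts on $\cM_i$ by a module functor $E_i\in\cC_i$. Every
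module functor $\varphi:\cM_i\to\cM_j$ comes with an isomorphism
$c_\varphi:\varphi E_i\to E_j\varphi$. Let $\cC_i^0$ be the fusion subcategory of
$\cC_i$ generated by the $E_i$. If $\cC_i^0=\cC_i$ for $i=1$ or $2$, then $\cC_i$
is a quotient of $\Rep\Gamma$ and so is group-theoretical
\cite[Proposition~8.44]{ENO1}. As $\cC_i$ is Morita equivalent to $\cC$, we may
assume $\cC_i^0\neq\cC_i$ for $i=1,2$.

Put $Q_1=\rho^*\rho$ and $Q_2=\rho\rho^*$, and let $Q_i^0$ be the largest subobject
of $Q_i$ that lies in $\cC_i^0$. It is a subalgebra, and $Q_i^0\neq Q_i$ by
Lemma~\ref{LemSquare}(1). It is separable, being the internal endomorphism
algebra of an object of a semisimple $\cC_i^0$-module category. Now $\cM_{3-i}$ is
the category of $Q_i$-modules in $\cM_i$, and the free module functor is $\rho$ or
$\rho^*$. This functor factors through the category of $Q_i^0$-modules, and the
first factor has squared dimension $d(Q_i^0)<n$. By Lemma~\ref{LemSquare}(4),
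$Q_i^0$ is the unit object.

Consequently, for $E\in\cE$, both maps
\begin{align*}
\Hom(E_1,\id)&\to\Hom(E_1,\rho^*\rho)\cong\Hom(\rho E_1,\rho),& f&\mapsto\rho f,\\
\Hom(E_2,\id)&\to\Hom(E_2,\rho\rho^*)\cong\Hom(E_2\rho,\rho),& g&\mapsto g\rho
\end{align*}
are bijective. So for each $f:E_1\to\id$ there is a $g:E_2\to\id$ with
$\rho f=(g\rho)\,c_\rho$. By adjunction this is equivalent to
$\rho^*g=(f\rho^*)\,c_{\rho^*}$. The two equations together give
\begin{equation*}
\varphi f=(f\varphi)\,c_\varphi
\end{equation*}
for $\varphi=\rho^*\rho$. This equation passes to tensor powers and summands, so
it holds for all $\varphi\in\cC$. It says that $f$ is a morphism of $\cZ(\cC)$.
Hence the forgetful functor $\cE\to\cC$ is fully faithful.

By \cite[Proposition~2.10]{ENO2}, $\cC$ is the $\Gamma$-equivariantization of a
fusion category $\cD$ whose centre is the de-equivariantization of $\cE'$. So
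$\cZ(\cD)$ is pointed, and therefore $\cD$ is pointed. Then $\cC$ is Morita
equivalent to the pointed category $\cD\rtimes\Gamma$
\cite[Proposition~2.2]{ENO2}.
\end{proof}

Assume now the hypotheses of Theorem~\ref{ThmGT}. Then $\cC$ is Morita equivalent
to $\Vect_G^\omega$ for a group $G$ of order $\dim H$ and a $3$-cocycle $\omega$.
We recall Ostrik's description of its module categories \cite{Ostrik}. Each
$\cM_i$ is given by a subgroup $K_i$, defined up to conjugacy, and a $2$-cochain
$\psi_i$ trivializing $\omega$ on $K_i$. The simple objects of $\Fun(\cM_i,\cM_j)$
are given by a double coset $K_igK_j$, called the support, and an irreducible
projective representation $\theta$ of $K_i\cap gK_jg^{-1}$. The cocycle of $\theta$
is determined by $\omega$, $\psi_i$, $\psi_j$ and $g$. The dimension of this simple
object is
\begin{equation}\label{EqnDim}
\deg\theta\cdot\frac{\sqrt{|K_i||K_j|}}{|K_i\cap gK_jg^{-1}|}.
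\end{equation}
After conjugating $K_2$ and $K_4$, we may assume that $\rho$ and $\sigma$ are
supported on $K_1K_2$ and $K_3K_4$.

\begin{lemma}\label{LemSubgroups}
Let $\{i,j\}$ be $\{1,2\}$ or $\{3,4\}$, with $|K_i|\geq|K_j|$. Let
$\varphi:\cM_i\to\cM_j$ be the appropriate one of
$\rho,\rho^*,\sigma,\sigma^*$. Then $K_i=G$ and $\cC_i\cong\Rep G$. The group $G$
acts faithfully on the algebra $\varphi^*\varphi$, and one of the following holds.
\begin{enumerate}
\item
$K_j$ is a core-free maximal subgroup of index $n$, and
$\varphi^*\varphi=\cx^{G/K_j}$.
\item
$K_j=G$, and $\varphi^*\varphi=\End(\theta)$ for an irreducible projective
representation $\theta$ of $G$ of degree $\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_0=K_i\cap K_j$, and let $\theta$ be the projective representation of $K_0$
that defines $\varphi$. Then $\varphi$ factors through the module categories given
by $(K_0,\psi_i)$ and $(K_0,\psi_j)$. The three factors have squared dimensions
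\begin{equation*}
|K_i:K_0|,\qquad(\deg\theta)^2,\qquad|K_j:K_0|.
\end{equation*}
By Lemma~\ref{LemSquare}(4), exactly one of these exceeds $1$. So $K_j\leq K_i$.
All powers of $\varphi^*\varphi$ are then supported on $K_i$, and
Lemma~\ref{LemSquare}(1) forces $K_i=G$.

It follows that $\omega$ is a coboundary and $\cC_i\cong\Rep G$. Under this
equivalence, $\varphi^*\varphi$ is the algebra induced from the $K_j$-algebra
$\End(\theta)$, after replacing $\theta$ by its dual if necessary. It generates
$\Rep G$, so $G$ acts faithfully on it. If $K_j\neq G$, then $\deg\theta=1$. In
that case $K_j$ is maximal, since an intermediate subgroup would give a
factorization forbidden by Lemma~\ref{LemSquare}(4).
\end{proof}

\section{When $\nomw$ is primitive}

The Nomura algebra of $F_p$ is the algebra of circulant matrices, which is
primitive when $p$ is prime. We can now prove the converse.

\begin{theorem}\label{ThmPrimitive}
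Let $W$ be an $n\times n$ type~II matrix such that $H_W$ is finite-dimensional
and weakly group-theoretical. If $\nomw$ is primitive, then $n$ is prime and $W$
is equivalent to $F_n$.
\end{theorem}
\begin{proof}
Take $G$ and $K_1,\ldots,K_4$ as in the previous section. By
Lemma~\ref{LemSubgroups}, each of the pairs $\{K_1,K_2\}$ and $\{K_3,K_4\}$ contains
$G$. If $K_i=G$, the simple objects of $\Fun(\cM_i,\cM_j)$ are the irreducible
projective representations of $K_j$ for one cocycle. So Lemma~\ref{LemSquare}(2)
and Theorem~\ref{ThmGroups}(1) give the following.
\begin{quote}
$(\ast)$\quad If $\{i,j\}$ is $\{1,3\}$ or $\{2,4\}$, and $K_i=G$, then $K_j$ is of
central type and hence solvable.
\end{quote}
We distinguish three cases.

\medskip\noindent
{\em Case 1: $K_1=K_3=G$ or $K_2=K_4=G$, and some $K_j$ is proper.}
By $(\ast)$, $G$ is solvable. Since $K_j$ is core-free and maximal,
$G=V\rtimes K_j$, where $V$ is elementary abelian of order $n$ and $K_j$ acts
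faithfully and irreducibly on $V$. Choose $i$ so that $\{i,j\}$ is $\{1,4\}$ or
$\{2,3\}$. Then $K_i=G$. By (\ref{EqnDim}) and Lemma~\ref{LemSquare}(3), there is a
projective representation $\theta$ of $K_j$ with
\begin{equation*}
\deg\theta\cdot\sqrt n=\sqrt{|G|/n}=\sqrt{|K_j|}.
\end{equation*}
So $n$ divides $|K_j|$, contrary to Theorem~\ref{ThmGroups}(2).

\medskip\noindent
{\em Case 2: all four subgroups equal $G$.}
Again $G$ is solvable. We have $\cC\cong\Rep G$ and $B=\End(\theta)$, with $G$ acting
faithfully on $B$. Let $V$ be a minimal normal subgroup of $G$. The elements of $B$
fixed by $V$ form a proper $G$-invariant subalgebra, which consists of scalars by
Lemma~\ref{LemHopf}(5). So $\theta$ is irreducible on $V$, and the operators
$\theta(x)$, $x\in V$, span $B$.

Each $\theta(x)$ is an eigenvector for the action of the abelian group $V$. If its
character is trivial, then $\theta(x)$ is scalar and $x=1$ by faithfulness. Hence
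\begin{equation*}
B=\bigoplus_{\chi\in\hat V}B_\chi,\qquad\dim B_\chi=1,\qquad
B_\chi B_{\chi'}=B_{\chi\chi'},
\end{equation*}
and $|V|=n$. An element of $C_G(V)$ acts on $B_\chi$ by a scalar that is
multiplicative in $\chi$, so it acts as some element of $V$ does. Thus $C_G(V)=V$.
Also $V\neq G$, since otherwise the square $n$ would be prime.

By Lemma~\ref{LemSquare}(3), $G$ has a cocycle whose irreducible representations
all have degree $\sqrt{|G|/n}$. Lemma~\ref{LemCocycle} now gives a decomposition
of $V$, and so a $G$-invariant Hamming graph $H(m,q)$ on $V$ with $m\geq2$ and
$q\geq3$. Each $\chi\in\hat V$ is an eigenvector of this graph. Its eigenvalue
$\lambda_\chi$ is constant on $G$-orbits, so the map $A$ acting on $B_\chi$ by
$\lambda_\chi$ lies in $\End_\cC(B)$.

The algebra $B$ is the group algebra of $\hat V$ twisted by a $2$-cocycle $\gamma$.
Let $\Phi$ be the restriction $\Rep G\to\Rep V=\Vect_{\hat V}$, followed by the
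forgetful functor with its tensor structure twisted by $\gamma^{-1}$. Then
$\Phi(B)=\cx[\hat V]=\cx^V$, and $\Phi(A)$ is the adjacency matrix of $H(m,q)$. By
Lemma~\ref{LemHamming}, $\nomw$ is imprimitive, a contradiction.

\medskip\noindent
{\em Case 3: neither $K_1=K_3=G$ nor $K_2=K_4=G$.}
Either $K_1=K_4=G$ and the subgroups $(K,L)=(K_2,K_3)$ are proper, or $K_2=K_3=G$
and the subgroups $(K,L)=(K_4,K_1)$ are proper. In both situations, $K$ and $L$ are
core-free maximal subgroups of index $n$. By $(\ast)$ they are solvable of order
$c^2=|G|/n$ for an integer $c$.

We apply Lemma~\ref{LemSquare}(3) twice. For the two subgroups equal to $G$, it
shows that $G$ has $n$ irreducible projective representations with the same
cocycle. Hence $k(G)\geq n$. For $K$ and $L$, it shows with (\ref{EqnDim}) that for
every $g\in G$ there is a $\theta$ with
\begin{equation*}
\deg\theta\cdot|K:K\cap gLg^{-1}|=c.
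\end{equation*}
So the length of each $K$-orbit on $G/L$ divides $c$.

In the first situation $(\cC,B)\cong(\Rep G,\cx^{G/K})$, and in the second
$(\Rep H,U)\cong(\Rep G,\cx^{G/K})$. By Lemma~\ref{LemHopf}(3), after replacing $W$
by $W^T$ if necessary, we may assume
\begin{equation*}
(\cC,B)\cong(\Rep G,\cx^{G/K}).
\end{equation*}
If $c>1$, then Lemma~\ref{LemPrimitive} gives a $G$-invariant Hamming graph on
$G/K$. Lemma~\ref{LemHamming}, with $\Phi$ the forgetful functor of $\Rep G$, then
contradicts primitivity.

Hence $K=1$, and $G$ has prime order $n$. Now $B$ is the regular representation, so
$\dim\nomw=n$. The Schur idempotents of $\nomw$ are therefore permutation matrices,
and they form a regular cyclic group. For fixed $b$, the $n$ independent
eigenvectors $Y_{ab}$ are multiples of the characters of this group. So $W$ is
equivalent to $F_n$.
\end{proof}

\begin{theorem}\label{ThmStructure}
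Let $W$ be a type~II matrix such that $H_W$ is finite-dimensional and weakly
group-theoretical. Then $W$ lies in the smallest class of matrices that contains
the Fourier matrices of prime order and is closed under equivalence and
generalized tensor products.
\end{theorem}
\begin{proof}
Use Theorem~\ref{ThmPrimitive} if $\nomw$ is primitive. Otherwise use
Theorem~\ref{ThmProduct} and induction on $n$.
\end{proof}

\begin{corollary}
Let $W$ be an $n\times n$ type~II matrix such that $H_W$ is finite-dimensional
and weakly group-theoretical.
\begin{enumerate}
\item
If $n$ is prime, then $W$ is equivalent to $F_n$.
\item
If $n\geq3$, then $\nomw$ is not the trivial algebra.
\item
If the entries of $W$ are $N$-th roots of unity, then every prime dividing $n$
divides $N$. In particular, if $W$ is a real Hadamard matrix, then $n$ is a power
of $2$.
\end{enumerate}
\end{corollary}
\begin{proof}
A scheme of prime order is primitive, and so is the trivial scheme. This gives (1)
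and (2). For (3), the factors constructed in Theorem~\ref{ThmProduct} again have
$N$-th roots of unity as entries. By induction we may assume that $W$ is equivalent
to $F_p$. The set of ratios $Y_{ab}(x)/Y_{ab}(y)$ is unchanged by equivalence, and
for $F_p$ it contains a primitive $p$-th root of unity.
\end{proof}

A fusion category whose dimension has at most two prime divisors is weakly
group-theoretical \cite[Theorem~1.6]{ENO2}. This gives a statement about
subfactors with no categorical hypothesis.

\begin{corollary}
Suppose the spin model subfactor of a complex Hadamard matrix $W$ has finite depth,
and its global index has at most two prime divisors. Then $W$ is obtained from
Fourier matrices of prime order by generalized tensor products and equivalence.\qed
\end{corollary}

Finite depth cannot be omitted from Theorem~\ref{ThmPrimitive}, since the Potts
model of size at least $5$ has trivial Nomura algebra (see \cite{CM}). The converse
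of Theorem~\ref{ThmStructure} also fails. The matrix
\begin{equation*}
\begin{pmatrix}
1&1&1&1\\ 1&-1&\alpha&-\alpha\\ 1&1&-1&-1\\ 1&-1&-\alpha&\alpha
\end{pmatrix}
\end{equation*}
is a generalized tensor product of matrices equivalent to $F_2$, and it has
infinite depth when $\alpha$ is transcendental of modulus one \cite{BN1}.

In the proof of Theorem~\ref{ThmPrimitive}, the assumption that $H_W$ is weakly
group-theoretical enters only through Theorem~\ref{ThmGT}. Any further type~II
matrix of finite depth with a primitive Nomura algebra would give a negative
answer to the question of Etingof, Nikshych and Ostrik. Primitive Nomura algebras
in infinite depth are not covered by our argument.

\end{document}
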